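# A short proof of the energy inequality for compressible gravity water waves with vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of C. Luo's energy inequality for a compressible liquid with a free surface, at every order and with linear dependence on the top-order energy. The only result it quotes is the Sobolev embedding theorem. We also determine how the inequality depends on the sound speed. For Luo's energy, one factor of the sound speed is sufficient and necessary. An explicit lower-order correction to the energy removes this factor.

## 1. The theorem

### Setting

Let $n\in\{2,3\}$ and $0\le g\le1$. A liquid occupies a domain $\Omega=\Omega_t\subset\mathbb R^n$, bounded or not. Its boundary $\Gamma$ moves with the velocity $v$ and has outer unit normal $N$. With $D_t=\partial_t+v\cdot\partial$, the equations are
$$
D_tv=-\partial h-g\mathbf e_n,\qquad e'(h)D_th=-\operatorname{div}v,\qquad h|_\Gamma=0. \tag{1}
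$$
Here $h$ is the enthalpy and $\rho=\exp e(h)$ is the density, with $e(0)=0$ and $e'>0$. The sound speed is $c=(e')^{-1/2}=\sqrt{p'(\rho)}$. The water wave is the case $g=1$, $\Omega_t=\{x_n<\Sigma(t,x')\}$.

Write $v_k=D_t^kv$ and $h_k=D_t^kh$, and use superscripts for components. Every $h_k$ vanishes on $\Gamma$. The hypotheses at order $r$ are those of Luo [L]:
$$
|e^{(k)}|\le c_0\min\{1,(e')^k\}\qquad(1\le k\le r+2), \tag{2}
$$
$$
\begin{gathered}
|\theta|+1/l_0\le K,\qquad -\partial_Nh\ge\epsilon>0\qquad\text{on }\Gamma,\\
\rho\ge1,\qquad |\partial v|,\ |\partial h|,\ |\partial^2h|,\ |\partial h_1|,\ |e'h_1|,\ |e'h_2|,\ |\operatorname{div}\operatorname{curl}v|\le M\qquad\text{in }\Omega .
\end{gathered}\tag{3}
$$
Here $\theta$ is the second fundamental form, $l_0$ is the normal injectivity radius, and $(\operatorname{curl}v)_{ij}=\partial_iv^j-\partial_jv^i$. Luo assumes (2) for each finite range of $k$.

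We consider smooth solutions for which $\partial^sv_k$ ($s+k\ge1$) and $\partial^sh_k$ ($k\ge1$) lie in $L^2(\rho\,dx)$, locally uniformly in time. This serves only to justify the computations.

Let $d=\operatorname{dist}(\cdot,\Gamma)$. Fix a smooth cutoff $0\le\eta\le1$, determined by $K$, with $\eta(d)=1$ near $0$ and $\eta(d)=0$ for $d\ge1/(2K)$. Put
$$
\mathcal N=-\eta(d)\partial d,\qquad q^{ij}=\delta^{ij}-\mathcal N^i\mathcal N^j,\qquad Q(\alpha,\beta)=q^{i_1j_1}\cdots q^{i_sj_s}\alpha_{i_1\dots i_s}\beta_{j_1\dots j_s},
$$
and $Q(\alpha)=Q(\alpha,\alpha)$. The form $Q$ acts on derivative indices, and vector components are summed. On $\Gamma$ we have $Q(\alpha)=|\Pi\alpha|^2$, where $\Pi$ is the tangential projection.

With $\nu=(-\partial_Nh)^{-1}$, the energies are
$$
E_{s,k}=\frac12\int_\Omega\rho\,\big[Q(\partial^sv_k)+e'Q(\partial^sh_k)\big]+\frac12\int_\Gamma\nu\,Q(\partial^sh_k),\qquad
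W_j^2=\frac12\int_\Omega w\,\big(e'h_j^2+|\partial h_{j-1}|^2\big),
$$
$$
E_r=\sum_{s+k=r}E_{s,k}+\int_\Omega\rho\,|\partial^{r-1}\operatorname{curl}v|^2+\sum_{j=1}^{r+1}W_j^2,\qquad E_r^*=\sum_{j=1}^rE_j .
$$
In $W_1$ and in the interior part of $E_{1,0}$, read $\partial h$ as $\partial h+g\mathbf e_n=-v_1$. We treat two cases together:

* **(A)** $w=1$ and $\rho\le M$, as in [L];
* **(B)** $w=\rho$, with no upper bound on $\rho$.

**Theorem.** *Assume (1)–(3), in case (A) or (B), and let $\bar c=\sup_\Omega c$. There are continuous functions $C_r=C_r(K,1/\epsilon,M,c_0,E_{r-1}^*)$ with the following properties.*

**(a)** *For $r\ge2$,*
$$
\Big|\frac{dE_r}{dt}\Big|\le \bar c\,C_r\,E_r^* .
$$
*The same holds for $r=1$ with $E_1^*+\int\rho|\partial h|^2$ in place of $E_1^*$.*

**(b)** *For $r\ge2$, the explicit quantity $R_r$ in (21) satisfies*
$$
\Big|\frac d{dt}(E_r+R_r)\Big|\le C_rE_r^*,\qquad |R_r|\le\tfrac12E_r^*+C_rE_{r-1}^* .
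$$

**(c)** *If $r\ge2$ and the hypotheses hold on $[0,T]$, then $\sup_{[0,T]}E_r^*$ is bounded in terms of $r,K,\epsilon,M,c_0,T$ and $E_r^*(0)$, independently of the sound speed.*

### Relation to the printed statement

Condition (2) gives $|d\log e'/de|\le c_0$, so
$$
c^2\le p'(1)\,\rho^{c_0}. \tag{4}
$$
Under Luo's hypotheses, $\bar c$ is therefore at most $\sqrt{p'(1)M^{c_0}}$. For each equation of state, part (a) is then [L, Theorem 1.1]. The conserved energy $E_0$, which Luo includes in $E_r^*$, is not needed. The printed statement requires four adjustments, all made above.

1. *The hydrostatic gradient.* For a water wave with $v_1\in L^2$ we have $\partial h\notin L^2$, so the printed $W_1$ and $E_{1,0}$ are infinite. We subtract the hydrostatic gradient. When the printed energy is finite this loses nothing, since $D_t\partial h=-v_2$ is controlled by $E_1$. The extra term in (a) for $r=1$ is controlled by the printed $W_1^2$.

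2. *Infinite depth.* If $v_1\in L^2$, then $h\to\infty$ down almost every vertical line. But $dh/de=c^2$, so by (4) a bounded density forces a bounded enthalpy. Thus case (A) contains no water wave of infinite depth, and we add case (B), which does. A related difficulty is noted in [LZ2]. In infinite depth, $\bar c$ is finite for example when $p=\kappa(\rho-1)$. Parts (b) and (c) do not need $\bar c<\infty$.

3. *The wave energy.* In [L], $W_j$ is printed as a sum of two norms. We use the equivalent sum of squares, to which the wave energy identity invoked there applies.

4. *The sound speed.* The constant in [L] is asserted to be independent of the sound speed. Section 6 shows that the factor $\bar c$ in (a) cannot be removed. Parts (b) and (c) supply the uniform statement.

### Earlier proofs and what is new

Christodoulou and Lindblad [CL] introduced these energies for incompressible fluids. Lindblad and Luo [LL] treated bounded compressible liquids for $r\le4$, Luo [L] treated water waves at all orders, and [LTZ] treats variable entropy. These proofs rest on the geometric estimates of [CL]: projection formulas, bounds for derivatives of $\theta$, elliptic estimates for full boundary traces, and interpolation on $\Gamma$.

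Other approaches use different energies. Luo and Zhang [LZ1, LZ2] fix the domain and use Alinhac's good unknowns. Wang, Zhang and Zhao [WZZ], and recently T. Luo and R. Zhang [TLZ], use an evolution equation for the surface or its curvature. These four papers also prove well-posedness, which we do not address.

Our proof needs no good unknowns, no fractional norms and no derivatives of $\theta$. There are three simplifications.

* The surface enters the estimates through the factorization $h_k=\phi h$ (Lemma 3). This replaces the projection formulas and curvature estimates.
* Only $E_{r,0}$ and $W_{r+1}$ need a cancellation. Every other term is differentiated directly, and the full trace of $\partial^rh$ never appears.
* The top wave equation comes in closed form from Leibniz's rule. This removes the order-by-order analysis of its source, and reveals the divergence structure behind (b).

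Lemma 1 and the cancellation in $E_{r,0}$ are due to [CL]. The gain of one derivative for $D_th$ is due to [LL]. We prove all of them here. The correction $R_r$ comes from the familiar device of integrating by parts in time.

## 2. Calculus

Fix $r$. The symbols $C$, $\lesssim$ and $O(\cdot)$ allow dependence on $r$ and on the arguments of $C_r$. Interior norms $\|\cdot\|$ and $\|\cdot\|_{H^l}$ use the measure $\rho\,dx$, and $\|\cdot\|_\Gamma$ is the norm of $L^2(\Gamma)$.

For $d\le1/(2K)$ we have $|\partial^2d|\le2K$ and $D_td=(v(x)-v(x-d\,\partial d))\cdot\partial d$. Hence $\mathcal N$ and $q$ have bounded $\partial$ and $D_t$ derivatives. By (2) and (3),
$$
|\partial\rho|\lesssim e'\rho,\qquad|\partial w|\lesssim e'w,\qquad |D_tw|\lesssim w,\qquad |D_te'|+|\partial e'|+|\partial^2e'|\lesssim e'.
$$

The divergence theorem for $|f|\mathcal N$ gives $\int_\Gamma|f|\lesssim\int_\Omega(|f|+|\partial f|)$. Since $\Omega$ satisfies a cone condition determined by $K$, the unweighted embeddings $H^1\subset L^4\cap L^6$ and $H^2\subset L^\infty$ hold with constants depending on $K$ [AF, Theorem 4.12]. Apply the trace bound to $f^2$ and $f^4$, and the embeddings to $f$ and $\sqrt\rho f$. Since $\rho\ge1$, we get
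$$
\|f\|_\Gamma^2\lesssim\|f\|\,\|f\|_{H^1},\qquad \|f\|_{L^\infty}\lesssim\|f\|_{H^2},\qquad \|f_1f_2\|+\|f_1f_2\|_\Gamma\lesssim\|f_1\|_{H^1}\|f_2\|_{H^1}. \tag{5}
$$
One integration by parts and the trace bound give
$\int\rho|\partial f|^4\lesssim\|f\|_{L^\infty}\int\rho|\partial f|^2(|\partial f|+|\partial^2f|)$. Therefore
$$
\big\||\partial f|^2\big\|\lesssim\|f\|_{L^\infty}\|\partial f\|_{H^1}. \tag{6}
$$

**Lemma 1.** *For a vector field $u$ and $s\ge1$, pointwise,*
$$
|\partial^su|^2\lesssim Q(\partial^su)+|\partial^{s-1}\operatorname{div}u|^2+|\partial^{s-1}\operatorname{curl}u|^2. \tag{7}
$$
*For a function $f$, $s\ge2$ and $\delta>0$,*
$$
\|\partial^sf\|\le\delta\|\Pi\partial^sf\|_\Gamma+C\|\partial^{s-2}\Delta f\|+C_\delta\|\partial^{s-1}f\|. \tag{8}
$$

*Proof.* Rotate so that $\mathcal N$ is parallel to $\mathbf e_n$ at the given point. Then $Q$ controls all derivatives containing no $\partial_n$. Modulo the curl, $\partial_nu^i$ equals $\partial_iu^n$ for $i<n$. Modulo the divergence, $\partial_nu^n$ equals $-\sum_{i<n}\partial_iu^i$. Each substitution removes one $\partial_n$, which proves (7).

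Let $I,J$ be index strings of length $s-2$, and write $f_I=\partial_If$. Multiply the identity
$$
\partial_i\partial_jf_I\,\partial_i\partial_lf_J=\Delta f_I\,\partial_j\partial_lf_J+\partial_j(\partial_if_I\,\partial_i\partial_lf_J)-\partial_i(\partial_if_I\,\partial_j\partial_lf_J)
$$
by $\rho\,q^{jl}q^{IJ}$ and integrate. The first divergence gives no boundary term, because $N_jq^{jl}=0$. The second gives a contraction of $\partial^{s-1}f$ with $\Pi\partial^sf$. Using (7) for $u=\partial f$, and writing $L=\|\partial^{s-2}\Delta f\|$, we obtain
$$
\|\partial^sf\|^2\lesssim L^2+\|\partial^sf\|\,(L+\|\partial^{s-1}f\|)+\|\Pi\partial^sf\|_\Gamma\|\partial^{s-1}f\|_\Gamma .
$$
The first inequality in (5) and Young's inequality give (8). ∎

**Lemma 2.** *Let $m\ge4$, $p\ge2$, and $0\le Z_1\le\dots\le Z_m$ with $Z_{m-1}\lesssim1$. Let $o_1,\dots,o_p\ge2$ be integers with $\sum(o_i-1)\le m-1$. Suppose $\|f_i\|_{H^l}\lesssim Z_{o_i+l}$ for $0\le l\le\min(2,m-o_i)$. Then*
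$$
\|f_1\cdots f_p\|+\|f_1\cdots f_p\|_\Gamma\lesssim Z_m .
$$

*Proof.* By (5), the left side is $\lesssim\|f_1\|_{H^1}\|f_2\|_{H^1}\prod_{i\ge3}\|f_i\|_{H^2}$. Each $o_i$ is at most $m+1-p$. If $p\ge4$, all these norms are $\lesssim Z_{m-1}$. If $p=3$, only the third may require $Z_m$. If $p=2$, at most one requires $Z_m$, because $o_1=o_2=m-1$ would force $m\le3$. ∎

Dependence on $E_{r-1}^*$ will enter only through Lemma 2. In particular, there is none for $r\le3$.

## 3. What the energy controls

Put $\mathcal E=\sqrt{E_r^*}$ and
$$
X_j=\sum_{1\le s+k\le j}\|\partial^sv_k\|,\qquad
Y_j=X_j+\sum_{k=1}^{j+1}\|\sqrt{e'}h_k\|+\sum_{\substack{s,k\ge1\\ s+k\le j+1}}\|\partial^sh_k\| .
$$
This section proves
$$
Y_r\lesssim\mathcal E. \tag{9}
$$
We use induction on $r$. Thus for $r\ge2$ we may assume $Y_{r-1}\lesssim\sqrt{E_{r-1}^*}\lesssim1$.

### 3.1 Error terms

A *coefficient* is a polynomial in $g$, $e'$ and the ratios $e^{(k)}/(e')^k$. Only $k\le r+2$ will occur, so coefficients are bounded. Let $\mathcal P_j$ denote finite sums of terms
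$$
(\text{coefficient})\cdot\prod_{i=1}^p\partial^{s_i}v_{k_i},\qquad p\ge1,\quad s_i+k_i\ge1,\quad \sum_i(s_i+k_i-1)\le j-1,
$$
with components understood, and let $\mathcal P_0=\{0\}$. We call $s+k$ the *order* of $\partial^sv_k$. All sums that occur are universal, that is, independent of the solution.

Leibniz's rule gives
$$
D_t\partial^sf=\partial^sD_tf-\sum_{j=1}^s\binom sj\operatorname{Sym}\big(\partial^jv^i\otimes\partial^{s-j}\partial_if\big). \tag{10}
$$
In particular, $D_t\partial^sv_k=\partial^sv_{k+1}+\mathcal P_{s+k}$. A derivative of a coefficient is a coefficient times $e'h_1=-\operatorname{div}v$ or $e'\partial h=-e'(v_1+g\mathbf e_n)$. So $\partial$ and $D_t$ map $\mathcal P_j$ into $\mathcal P_{j+1}$, and modulo $\mathcal P_j$ they commute with each other and with coefficients.

Applying $D_t$ repeatedly to (1) now gives
$$
\partial h_k=-v_{k+1}+\mathcal P_k\quad(k\ge1),\qquad \operatorname{div}v_k=-e'h_{k+1}+\mathcal P_k\quad(k\ge0). \tag{11}
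$$
Consequently
$$
\operatorname{curl}v_k\in\mathcal P_k\quad(k\ge1),\qquad \partial\operatorname{div}v_k=e'v_{k+2}+\mathcal P_{k+1},\qquad\Delta h_k=e'h_{k+2}+\mathcal P_{k+1}. \tag{12}
$$
These relations may be differentiated in $x$ as though $e'$ were constant, each derivative raising the subscript of $\mathcal P$ by one. Also $\partial^sh_k\in\mathcal P_{s+k}$ when $s\ge1$ and $s+k\ge2$.

We claim that
$$
\|P\|\lesssim X_j\qquad\text{for }P\in\mathcal P_j,\ 1\le j\le r. \tag{13}
$$
By (3) and (11), the factors $\partial v$, $v_1$, $\partial v_1$ and $v_2$ are bounded. If a term has at most one other factor, (13) is immediate. Otherwise $j\ge3$. For $j\ge4$, apply Lemma 2 with $Z=X$. For $j=3$, the other factors are exactly two components of $\partial^2v$, and (6) applies with $f=\partial v$.

### 3.2 Derivatives of order $r$

Apply (7) to $v_k$, where $s+k=r$ and $s\ge1$. The $Q$ term is in the energy. The curl term is in the energy if $k=0$, and in $\mathcal P_{r-1}$ otherwise. Modulo $\mathcal P_{r-1}$, the divergence term is $-e'h_r$ if $s=1$, and $e'\partial^{s-2}v_{k+2}$ if $s\ge2$. Since $\|v_r\|+\|e'h_r\|\lesssim\mathcal E$, induction on $s$ gives
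$$
X_r\lesssim\mathcal E .
$$

### 3.3 The boundary

Say that $f$ has *level* $j\le r$ if $\|f\|_{H^l}\lesssim Y_{j+l}$ for $0\le l\le\min(2,r-j)$. By (11) and (13):

* elements of $\mathcal P_j$ have level $j$;
* for $k\ge1$, both $\partial^{s+1}h_k$ and $\partial^sv_{k+1}$ have level $s+k$;
* for $k\ge1$, both $\sqrt{e'}h_{k+1}$ and $e'h_{k+1}$ have level $k$.

Lemma 2 applies with $Z=Y$ and with levels as the $o_i$. By (5), a single function of level at most $r-1$ has $\|f\|_\Gamma\lesssim Y_r$.

**Lemma 3.** *If $s\ge2$, $k\ge1$ and $s+k=r+1$, then $\|\Pi\partial^sh_k\|_\Gamma\lesssim\mathcal E+Y_r$.*

*Proof.* Both $f=h_k$ and $h$ vanish on $\Gamma$, where $|\partial h|\ge\epsilon$. So $f=\phi h$ near $\Gamma$, with $\phi$ smooth. At a point of $\Gamma$, the homogeneous Taylor polynomials satisfy
$$
f^{[j+1]}=\phi^{[j]}h^{[1]}+\sum_{i<j}\phi^{[i]}h^{[j+1-i]} .
$$
Multiplication by a unit linear form is injective on polynomials of degree $j$, with a lower bound independent of the form by rotation invariance. Hence
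$$
|\partial^j\phi|\lesssim|\partial^{j+1}f|+\sum_{i<j}|\partial^i\phi|\,|\partial^{j+1-i}h| .
$$
Next restrict the identity with $j+1=s$ to the tangent plane, where $h^{[1]}=0$. This gives
$$
|\Pi\partial^sf|\lesssim|\phi|\,|\Pi\partial^sh|+\sum_{1\le i\le s-2}|\partial^i\phi|\,|\partial^{s-i}h| .
$$

If $s=r$, then $k=1$ and $|\phi|\le M/\epsilon$, so the first term contributes $O(\mathcal E)$. By the recursion for $\phi$, all remaining terms, including the first when $s<r$, are bounded by sums of products
$$
|\partial^bh_k|\prod_i|\partial^{m_i}h|,\qquad1\le b\le s-1,\quad2\le m_i\le r-1,\quad b+\sum_i(m_i-1)=s .
$$
The factors have levels $b+k-1$ and $m_i$. These are at most $r-1$, and $\sum(\text{level}-1)=r-1$.

If every $m_i=2$, use $|\partial^2h|\le M$ and the trace bound for $\partial^bh_k$. Otherwise $r\ge4$. Discard the bounded factors $\partial^2h$ and $\partial h_1$. Then use the trace bound if one factor remains, and Lemma 2 if several remain. ∎

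### 3.4 Derivatives of order $r+1$

Let $y_0=\|e'h_{r+1}\|$ and $y_s=\|\partial^sh_{r+1-s}\|$ for $1\le s\le r$. The energy controls $y_0$ and $y_1$. By §3.2 and (13), $Y_r\lesssim\mathcal E+\sum_{s\ge2}y_s$. For $s\ge2$, combine (8), the last relation in (12), and Lemma 3:
$$
y_s\le C\delta\,Y_r+Cy_{s-2}+C_\delta\,\mathcal E .
$$
Induction on $s$ gives $Y_r\le C\delta Y_r+C_\delta\mathcal E$. Taking $\delta$ small proves (9).

## 4. Differentiating everything except $W_{r+1}$

From now on, if $r=1$, we add $\|\partial h\|^2$ to $\mathcal E^2$ and assume it is finite. Thus $\|\partial^rh\|\lesssim\mathcal E$ for every $r$. We prove
$$
\frac d{dt}\big(E_r-W_{r+1}^2\big)=O(\mathcal E^2). \tag{14}
$$

**Interior terms.** Each interior term is the integral against $\rho\,dx$ of a quadratic form in a tensor $U$, with $\|U\|\lesssim\mathcal E$. The form and its $D_t$ derivative are bounded. Since $\frac d{dt}\int\rho f=\int\rho D_tf$, the term has derivative $O(\mathcal E^2)$ whenever $\|D_tU\|\lesssim\mathcal E$. By (9), (10) and the list of levels, this covers
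$$
\partial^sv_k\ (k\ge1,\ s+k\le r),\qquad \sqrt{e'}\,\partial^sh_k\ (s\ge1,\ 2\le s+k\le r),\qquad \sqrt{e'}h_j\ (1\le j\le r),\qquad \partial h_j\ (1\le j<r).
$$
It also covers $\partial^{r-1}\operatorname{curl}v$, whose $D_t$ derivative lies in $\mathcal P_r$ because $\operatorname{curl}v_1=0$.

Only $U=\partial^rv$ remains. We have $D_t\partial^rv^i=-\partial_i\partial^rh+\mathcal P_r$. Moreover $\partial^r\operatorname{div}v=e'\partial^{r-1}v_2+\mathcal P_r$ has level $r$. One integration by parts therefore gives
$$
\frac d{dt}\,\frac12\int_\Omega\rho\,Q(\partial^rv)=-\int_\Gamma N_i\,Q(\partial^rv^i,\partial^rh)+O(\mathcal E^2). \tag{15}
$$

**Boundary terms.** These vanish for $s\le1$, as does the boundary integral in (15) when $r=1$. So let $U=\partial^sh_k$ with $s\ge2$ and $s+k=r$.

At the given point and time, choose an orthonormal basis of the tangent plane and transport it by the flow: $D_t\tau=\tau\cdot\partial v$. The vectors remain tangent to $\Gamma$. Their Gram matrix, the area they span, and $\nu=|\partial h|^{-1}$ have bounded $D_t$ derivatives. When we differentiate a component $U(\tau_{\alpha_1},\dots,\tau_{\alpha_s})$, the derivatives of the vectors cancel the term $j=1$ of (10). Hence
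$$
\frac d{dt}\,\frac12\int_\Gamma\nu\,Q(U)=\int_\Gamma\nu\,Q\Big(U,\ \partial^sh_{k+1}-\sum_{j=2}^s\binom sj\partial^jv^i\otimes\partial^{s-j}\partial_ih_k\Big)+O(\mathcal E^2).
$$
The energy controls $\|\Pi U\|_\Gamma$, and Lemma 3 controls $\|\Pi\partial^sh_{k+1}\|_\Gamma$. The sum has three kinds of terms.

* If $2\le j\le r-2$, the factors have levels $j$ and $r+1-j$, and Lemma 2 applies.
* If $j=r-1$, the second factor is $\partial^2h$ or $\partial h_1$, which is bounded, and $\|\partial^{r-1}v\|_\Gamma\lesssim\mathcal E$.
* If $j=r$, then $k=0$. Since $\nu\,\partial h=-N$, this term equals $\int_\Gamma N_iQ(\partial^rh,\partial^rv^i)$ and cancels the boundary integral in (15).

This proves (14).

## 5. The top wave energy

### 5.1 The equation

Put $a_0=v_1+g\mathbf e_n=-\partial h$, $a_i=D_t^ia_0=v_{i+1}$ for $i\ge1$, and $v_{-1}=x$. Label particles by their positions $y$ at a time $t_0$. Then (1) says
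$$
\frac{\partial h}{\partial y_i}=-a_0\cdot\frac{\partial x}{\partial y_i},\qquad\frac{\rho(t_0,y)}{\rho(t,y)}=\det\frac{\partial x}{\partial y}.
$$
Differentiate in $t$ at $t_0$ by Leibniz's rule. Since $t_0$ is arbitrary,
$$
\partial h_r=-v_{r+1}-B,\qquad B^i=\sum_{l=1}^r\binom rl\,a_{r-l}\cdot\partial_iv_{l-1}, \tag{16}
$$
$$
\rho\,D_t^{r+2}\rho^{-1}=\sum_{|\beta|=r+2}\frac{(r+2)!}{\beta!}\det\big(\partial v^1_{\beta_1-1},\dots,\partial v^n_{\beta_n-1}\big)=\operatorname{div}v_{r+1}+J. \tag{17}
$$
Here $J$ collects the terms with at least two nonzero $\beta_j$.

By the chain rule, the left side of (17) is $-e'h_{r+2}+S$. The remainder $S$ is a sum of coefficients times products $\prod_{i=1}^p(e'h_{k_i})$, with $p\ge2$, $k_i\ge1$ and $\sum k_i=r+2$. Thus
$$
e'h_{r+2}-\Delta h_r=S+F,\qquad F=\operatorname{div}B-J. \tag{18}
$$

### 5.2 The source

Assign *index* $i$ to each of
$$
a_i,\qquad\partial v_i,\qquad e'h_{i+1}\qquad(i\ge0),\qquad\qquad\Delta v_{i-1}\qquad(i\ge1).
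$$

*Factors of index at most $1$ are bounded.* This follows from (3), (11) and
$\Delta v=\operatorname{div}\operatorname{curl}v+\partial\operatorname{div}v=\operatorname{div}\operatorname{curl}v+e'v_2+\mathcal P_1$.

*Factors of index $i\ge2$ have level $i$.* This is in the list of levels, except for $\Delta v_1$. For that factor, use $\Delta v_1=\partial\operatorname{div}v_1=e'v_3+\mathcal P_2$.

Let $2\le m\le r$, and let $P$ be a product of these factors, not all equal to $a_0$, whose indices sum to at most $m$. Then
$$
\|P\|\lesssim Y_m. \tag{19}
$$
Indeed, if two factors have index at least $2$, then $m\ge4$ and Lemma 2 applies. Otherwise, put in $L^2$ a factor of largest index other than $a_0$, and bound the rest pointwise.

By (16) and (17), $F$ is a sum of such products with $m=r$. The same is true of $S$. In $S/\sqrt{e'}$, one factor $e'h_{i+1}$ of largest index is replaced by $\sqrt{e'}h_{i+1}$, and the proof of (19) is unchanged. Hence
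$$
\|F\|+\|S/\sqrt{e'}\|\lesssim\mathcal E .
$$
This also holds for $r=1$. In that case each term is a bounded function times $\partial v$, $a_0$, $\sqrt{e'}h_1$ or $\sqrt{e'}h_2$.

### 5.3 Proof of (a)

Multiply (18) by $wh_{r+1}$ and integrate by parts, using $h_{r+1}|_\Gamma=0$ and $|\partial w|\lesssim e'w$. This gives
$$
\frac d{dt}W_{r+1}^2=\int w\,\big(e'h_{r+1}h_{r+2}+\partial h_r\cdot\partial h_{r+1}\big)+O(\mathcal E^2)=\int w\,h_{r+1}(S+F)+O(\mathcal E^2).
$$
The $S$ term is $O(\mathcal E^2)$. Together with (14), we obtain
$$
\frac{dE_r}{dt}=\int_\Omega w\,h_{r+1}F+O(\mathcal E^2). \tag{20}
$$
No constant so far depends on the sound speed. Finally, $\|h_{r+1}\|\le\bar c\,\|\sqrt{e'}h_{r+1}\|$ and $\bar c\ge c_0^{-1/2}$. This proves (a). ∎

### 5.4 Proof of (b)

Let $r\ge2$. Since $r+2>n$, each determinant in $J$ has some $\beta_j\ge2$, and the corresponding row is $\partial a^j_{\beta_j-2}$. The cofactor rows of a Jacobian matrix are divergence free. So the determinant is the divergence of $a^j_{\beta_j-2}$ times its cofactor row.

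Therefore $F=\operatorname{div}G$, where $G$ is $B$ minus the sum of these vector fields, with their coefficients from (17). Each term of $G$ is a product of factors $a_i$ and $\partial v_i$, contains some $\partial v_i$, and has total index at most $r-1$. The terms of $D_tG$ have the same form, with total index at most $r$. By (19), $\|G\|+\|D_tG\|\lesssim\mathcal E$. Define
$$
R_r=\int_\Omega w\,\partial h_r\cdot G. \tag{21}
$$
Then
$$
\frac{dR_r}{dt}=\int w\,\partial h_{r+1}\cdot G+O(\mathcal E^2)=-\int w\,h_{r+1}F+O(\mathcal E^2).
$$
Adding (20) gives the first inequality in (b).

For the second, note that $|R_r|\lesssim\mathcal E\|G\|$. If $r\ge3$, then (19) gives $\|G\|\lesssim Y_{r-1}\lesssim\sqrt{E_{r-1}^*}$. If $r=2$, then $\|G\|\lesssim\|\partial v\|+\|\partial^2h\|$. Applying (8) to $h+gx_n$, with $\Delta h=e'h_2+\mathcal P_1$, gives $\|\partial^2h\|\le C\delta\mathcal E+C_\delta\sqrt{E_1}$. Young's inequality finishes both cases. ∎

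### 5.5 Proof of (c)

We have $|dE_j/dt|\lesssim E_r^*$ for $1\le j<r$. For $j\ge2$, use (14) at order $j$ and the direct estimate of $W_{j+1}^2$ in §4. For $j=1$, every term can be differentiated directly.

By induction on $r$, we may take the constants $C_r$ to be fixed on $[0,T]$. The induction starts because $C_2$ does not depend on $E_1$. By (b), the quantity $H=E_r^*+R_r+C_rE_{r-1}^*$ is comparable to $E_r^*$ and satisfies $|H'|\le CH$. Grönwall's lemma proves (c). ∎

## 6. The factor $\bar c$ is necessary

This section is not used in the proof of the Theorem.

**Proposition.** *Let $n=2$, $g=1$ and $e(h)=h/\kappa$, so that $\bar c=\sqrt\kappa$. In case (B) there are water waves for which $K$, $1/\epsilon$, $M$, $c_0$ and $E_2^*$ at $t=0$ stay bounded as $\kappa\to\infty$, while $\kappa^{-1/2}E_2'(0)$ tends to a positive limit.*

*Proof.* Let $\Omega_0=\{x_2<0\}$. Take a nonzero smooth circular flow $u$ supported in an annulus. Then $\operatorname{div}u=0$ and $u\cdot\partial u=-\partial P$, where $P\ne0$ is radial, smooth and compactly supported. Place its centre deep enough that $\operatorname{supp}P\subset\Omega_0$ and $P-x_2>0$ in $\Omega_0$. Prescribe
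$$
h=P-x_2,\qquad v=\rho^{-1}u+\kappa^{-3/2}P\,\mathbf e_2 .
$$
These data are hydrostatic outside a fixed compact subset of $\Omega_0$. Symmetric hyperbolic systems have local smooth solutions and finite propagation speed [M, Chapter 2]. So there is a solution for a short time, depending on $\kappa$, that remains hydrostatic outside a compact subset of $\Omega_0$.

From (1) we get $\kappa^{-1}h_{j+2}=\Delta h_j+F_j$, where
$$
F_0=\partial_iv^k\partial_kv^i,\qquad F_{j+1}=D_tF_j+[D_t,\Delta]h_j .
$$
Here $F_0$ and $F_1$ are polynomials in spatial derivatives of $(v,h)$, and $F_2$ is a polynomial in those of $(v,h,h_1)$. None involves $\kappa$. The steady incompressible flow $(u,P-x_2)$ satisfies $\Delta h_j+F_j=0$ with the same polynomials. For that flow, $h_1=-u\cdot\mathbf e_2$ and $h_2=\partial_2P$.

Compare the two flows at $t=0$. All errors below have fixed compact support and are measured in any $C^m$ norm. Since $v=u+O(\kappa^{-1})$, we find successively
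$$
h_1=-\kappa\operatorname{div}v=-u\cdot\mathbf e_2-\kappa^{-1/2}\partial_2P+O(\kappa^{-1}),\qquad h_2=O(1),
$$
$$
h_3=-\kappa^{1/2}\Delta\partial_2P+O(1),\qquad F_2=-\Delta\partial_2P+O(\kappa^{-1/2}).
$$
Hence (2) and (3) hold uniformly, and $E_2^*(0)=O(1)$. For $r=2$ we have $S+F=F_2$, so §5.3 gives
$$
E_2'(0)=\int\rho\,h_3F_2+O(1)=\kappa^{1/2}\int|\Delta\partial_2P|^2\,dx+O(1).
$$
The last integral is positive because $P$ is nonzero and compactly supported. ∎
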